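\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{The bending energy of bilayers with a nonlinear bond potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Peletier--R\"oger energy of a lipid bilayer, the sum of a perimeter and an optimal transport cost, when the cost is a nonlinear function of distance. The main example is the quadratic Wasserstein cost. We also allow all powers $p>1$, springs with a rest length, and bonds of finite extensibility.

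In every dimension we prove that, as the thickness tends to zero, sequences of bounded rescaled energy converge along subsequences to curvature varifolds of even multiplicity. The rescaled energies $\Gamma$-converge at smooth hypersurfaces to an explicit Helfrich energy. It depends on the cost through a single number, and its Gaussian modulus does not depend on the cost at all. In the plane we determine the $\Gamma$-limit at every limit point.

The usual decomposition into transport rays is not available for these costs. We replace it by an identity for the flux of the displacement interpolation through the interface, and we combine this identity with a regularisation of the curvature at the scale of the thickness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the functional
\[
\F_\e(u,v):=\e\int_{\R^n}|\nabla u|+T_\e(u,v),\qquad
T_\e(u,v):=\inf_\gamma\int c\Bigl(\frac{|x-y|}{\e}\Bigr)\,d\gamma(x,y),
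\]
where $n\ge2$ and $\gamma$ ranges over the measures on $\R^n\times\R^n$ with marginals $u\,dx$ and $v\,dy$. For a fixed mass $M>0$ it is defined on
\[
\K_\e:=\Bigl\{(u,v)\in BV(\R^n;\{0,\e^{-1}\})\times L^1(\R^n;\{0,\e^{-1}\}):\ \int u=\int v=M,\ uv=0\Bigr\}.
\]
The functions $u$ and $v$ are the densities of the tails and the heads of lipid molecules. The function $c$ is the potential of the bond between a tail and its head.

We ask how the elasticity of a membrane depends on this potential. Normalise $c$ by $c(1)=c'(1)=1$ and put $b:=c''(1)$. Our answer is that, for a large class of potentials, the least energy of a bilayer around a smooth closed hypersurface $\Sigma$ of area $M/2$ is
\begin{equation}\label{eq:devel}
2M+2\e^2\int_\Sigma\Bigl(\frac1{12}|\II|^2+\frac{4+b}{24}|H|^2\Bigr)+o(\e^2).
\end{equation}
Here $|\II|^2$ is the sum of the squares of the principal curvatures, and $|H|$ is the modulus of their sum. We give~\eqref{eq:devel} a precise meaning as a $\Gamma$-convergence statement for
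\[
\G_\e:=\e^{-2}(\F_\e-2M).
\]
No layered structure is assumed in advance. We first describe where the question comes from.

\subsection{Motivation}

Peletier and R\"oger~\cite{PR} derived $\F_\e$ from a two-bead model of a lipid, with the \emph{linear} potential $c(r)=r$. For this potential and $n=2$ they proved that $\G_\e$ $\Gamma$-converges to the elastica functional. For the same potential and $n=3$, Lussardi, Peletier and R\"oger~\cite{LPR} obtained a lower estimate at fixed $\e$ and a recovery sequence at smooth surfaces. They stated compactness and the lower bound as a conjecture~\cite[Conjecture~2.4]{LPR}. Lussardi and R\"oger~\cite{LR} proved these two properties for a related energy, defined on surfaces that come equipped with a Lipschitz director field. A multiphase version of the model is studied in~\cite{FR}.

A linear potential describes a bond that pulls with the same force at every length. Bead models usually have Hookean or finitely extensible springs instead, and the Hookean spring turns $T_\e$ into the squared quadratic Wasserstein distance. Linearity is, however, the basis of the analysis in~\cite{PR,LPR}. It makes the transport split into one-dimensional problems along disjoint rays~\cite{CFM}, and the curvature energy is then computed ray by ray. For a nonlinear potential, bonds of different directions may pass through the same point, and there is no such splitting.

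The sum of a perimeter and a $p$-Wasserstein term with $p>1$ has been studied in~\cite{BCL,XZ,NTV,CG}. Those papers establish existence of minimisers and, when the perimeter dominates, minimality of the ball. To our knowledge the bilayer limit has not been determined for any nonlinear potential, even in the plane. We determine it here.

\subsection{Bond potentials}

We assume that $c:[0,\infty)\to[0,\infty]$ is a Borel function with the following two properties:
\begin{gather}
c\text{ is of class $C^2$ near }r=1,\qquad c(1)=c'(1)=1;\label{eq:c1}\\
c(r)\ge r+c_0\min\{|r-1|,(r-1)^2\}\quad\text{for all $r\ge0$ and some }c_0>0.\label{eq:c2}
\end{gather}
A flat monolayer of thickness $\ell\e$ has energy $1/\ell+c(\ell)$ per unit mass. The equalities in~\eqref{eq:c1} choose units in which the preferred thickness is $\ell=1$, and fix an additive constant. Condition~\eqref{eq:c2} says that nothing is gained by replacing bonds of the preferred length by a mixture of longer and shorter ones. It implies $b>0$, so the linear potential is not among those considered here.

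Examples are $c(r)=(r^p+p-1)/p$ for $p>1$, with $b=p-1$, and the harmonic springs $c(r)=r+\frac b2(r-1)^2$. Convexity is not required, and $c$ may be infinite beyond a maximal length.

\subsection{Curvature varifolds}

Let $\mu=\Theta\,\Ha^{n-1}\res\Sigma$ be a Radon measure, with $\Sigma$ countably $(n-1)$-rectifiable and $\Theta$ integer-valued. Let $P(x)$ be the orthogonal projection onto $T_x\Sigma$. Following Hutchinson~\cite{Hut}, we call $\mu$ a \emph{curvature varifold} if there is $A\in L^2(\mu;\R^{n\times n\times n})$ such that
\begin{equation}\label{eq:hut}
\int\bigl(P_{kl}\,\partial_l\varphi+A_{klm}\,\partial^*_{lm}\varphi+A_{lkl}\,\varphi\bigr)(x,P(x))\,d\mu(x)=0
\end{equation}
for all $k$ and all $\varphi\in C^1_c(\R^n\times\R^{n\times n})$. Repeated indices are summed, and $\partial^*$ acts on the matrix variable. Testing with $\xi(x)$ and $\xi(x)P_{lm}$ shows that $A$ is unique. We set $H_k:=A_{lkl}$, $|\II|^2:=\frac12|A|^2$, and
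\[
\W_b(\mu):=\int\Bigl(\frac1{12}|\II|^2+\frac{4+b}{24}|H|^2\Bigr)\,d\mu .
\]
On a smooth hypersurface $A_{klm}$ is the tangential derivative $\nabla_kP_{lm}$, and $|\II|$ and $|H|$ have their usual meaning.

\subsection{Compactness and $\Gamma$-convergence}

Throughout, $c$ satisfies~\eqref{eq:c1}--\eqref{eq:c2} and $\e_j\downarrow0$. The arrow $\rightharpoonup$ denotes convergence of measures against $C_c(\R^n)$. Our main result is the following.

\begin{theorem}\label{th:lower}
Let $n\ge2$, and let $(u_j,v_j)\in\K_{\e_j}$ satisfy $\sup_j\G_{\e_j}(u_j,v_j)<\infty$. Then $u_j$ converges along a subsequence. Whenever $u_j\rightharpoonup\mu$, we also have $v_j\rightharpoonup\mu$, and
\begin{enumerate}
\item $\mu$ is a curvature varifold whose multiplicity is even almost everywhere;
\item $\W_b(\mu)\le\liminf_{j\to\infty}\G_{\e_j}(u_j,v_j)$.
\end{enumerate}
\end{theorem}

Mass may escape to infinity. If the $u_j$ are supported in a common ball, then $\mu(\R^n)=M$. The lower bound is sharp:

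\begin{theorem}\label{th:upper}
Let $n\ge2$, and let $\Sigma\subset\R^n$ be a smooth compact embedded hypersurface without boundary, not necessarily connected, with $2\Ha^{n-1}(\Sigma)=M$. Put $\mu=2\Ha^{n-1}\res\Sigma$. There are $(u_j,v_j)\in\K_{\e_j}$, supported in a common ball, with $u_j\rightharpoonup\mu$ and $\G_{\e_j}(u_j,v_j)\to\W_b(\mu)$.
\end{theorem}

In the plane we can treat all limit points. A \emph{system of curves without transverse crossings}~\cite{BM} is a finite family $\Gamma=\{\gamma_i\}$ of closed regular $W^{2,2}$-curves whose tangents are parallel at every intersection or self-intersection. Let $\mu_\Gamma$ be its length measure, counted with multiplicity, and let $\kappa_i$ be the curvature of $\gamma_i$. Set
\[
\G_0(\mu):=\frac{6+b}{12}\sum_i\int_{\gamma_i}\kappa_i^2
\]
if $\mu=2\mu_\Gamma$ for such a system of total length $M/2$, and $\G_0(\mu):=\infty$ otherwise.

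\begin{theorem}\label{th:plane}
Let $n=2$, and let $\mu$ be a Radon measure.
\begin{enumerate}
\item If $(u_j,v_j)\in\K_{\e_j}$ are supported in a common ball and $u_j\rightharpoonup\mu$, then $\G_0(\mu)\le\liminf_j\G_{\e_j}(u_j,v_j)$.
\item If $\G_0(\mu)<\infty$, there is such a sequence with $\G_{\e_j}(u_j,v_j)\to\G_0(\mu)$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\subsubsection{The elastic moduli}
For $n=3$ we have $|\II|^2=|H|^2-2K$, with $K$ the Gauss curvature, so that
\[
\W_b(\mu)=\int\Bigl(\frac{6+b}{24}|H|^2-\frac16K\Bigr)\,d\mu .
\]
In Helfrich's form $\frac k2|H|^2+\bar kK$, the Gaussian modulus $\bar k=-\frac16$ is the same for all potentials. The ratio $\bar k/k=-2/(6+b)$ takes every value in $(-\frac13,0)$, and equals $-\frac27$ for the quadratic Wasserstein cost. As $b\to0$ the formula tends to the one found in~\cite{LPR} for the linear potential.

\subsubsection{Origin of the method}
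The idea of regularising the curvature comes from the work of van Gennip and Peletier~\cite{GP} on the $H^{-1}$-norm of tubular neighbourhoods of curves. They correct a flat profile by an odd function of the transverse variable. The natural amplitude of this corrector is the curvature, which is too rough to be used, so they regularise it at length $\e$. The energy bounds the regularised curvature in $L^2$, and this gives compactness. The weak limit of the regularised curvature is the curvature of the limit, and this gives the sharp constant.

Parts of our argument are analogous. Our regularised curvature is the gradient of a Lipschitz extension of the bond direction. Our odd profile is $s-\frac12$, where $s$ is the position along a bond.

Several other ingredients are borrowed. Following mass through intermediate times goes back to McCann~\cite{McC} and to Benamou and Brenier~\cite{BB}, and the determinant inequality in Lemma~\ref{lem:flux} is a form of McCann's displacement convexity. The Lipschitz regularity of the velocity at intermediate times is classical, see~\cite[Chapter~8]{Vil}. The passage from a slightly tilted director to a curvature varifold was carried out in three dimensions in~\cite{LR}, by means of Gauss graphs. The area of these graphs is not controlled in higher dimensions, so we use slicing instead. The recovery sequence is modelled on those of~\cite{PR,LPR}.

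\subsubsection{Extensions}
For $n\ge3$ we do not characterise the curvature varifolds at which the lower bound is attained. Theorem~\ref{th:plane} shows that some restriction is needed, since two crossing circles have finite $\W_b$ but infinite $\G_0$. We also leave open the case of potentials with a corner at the preferred length.

\subsection{Structure of the paper}

Section~\ref{sec:formal} derives~\eqref{eq:devel} formally. Section~\ref{sec:reduction} reduces the lower bound to convex potentials and smooth interfaces. In Section~\ref{sec:param} we parametrise the bonds by their crossings of the interface. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}, Theorem~\ref{th:upper} in Section~\ref{sec:upper}, and Theorem~\ref{th:plane} in Section~\ref{sec:plane}.

\section{A formal calculation}\label{sec:formal}

This section is heuristic and is not used in the proofs. Let $S$ be the boundary of the tail region, with outer normal $\nu$. Label a bond by the point $z\in S$ where it leaves that region, and by the fraction $s\in(0,1)$ of its length that lies before $z$. Let $\e r$ be its length and $\theta$ its direction.

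If all tails move to their heads in unit time, this bond crosses $S$ at time $s$. The mass flux through $S$ is $\rho\,r\,\theta\cdot\nu$, where $\rho\le1$ is the density of the moving mass relative to $\e^{-1}$. Hence
\[
\F_\e-2M=\int_S\int_0^1\Bigl[1-\rho\,(\theta\cdot\nu)\,r\bigl(2-c(r)\bigr)\Bigr]\,ds\,d\Ha^{n-1}.
\]
Suppose that $S$ is smooth, with principal curvatures $\kappa_i$ and scalar mean curvature $H=\sum\kappa_i$, and that $\theta=\nu$. The motion stretches the tangential directions at rates $\e\kappa_i$. The initial and final densities are equal, so it compresses the normal direction at rate $\e H$. To leading order this gives
\[
r=1+\e H\bigl(s-\tfrac12\bigr),\qquad \rho=1-\e^2\,\frac{s(1-s)}2\bigl(|\II|^2+H^2\bigr).
\]
Since $r(2-c(r))\approx1-(1+\frac b2)(r-1)^2$, integration in $s$ yields the energy density
\[
\frac{\e^2}{12}\bigl(|\II|^2+H^2\bigr)+\frac{\e^2}{12}\Bigl(1+\frac b2\Bigr)H^2 .
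\]
A bilayer has two such interfaces, and we arrive at~\eqref{eq:devel}.

For a general sequence the curvature of $S$ is not controlled, and $\theta$ need not even be defined on all of $S$. Two observations overcome this. Where the energy density is small, the bonds have nearly the preferred length, and optimality of the transport makes $\theta$ Lipschitz with constant $C/\e$. The remaining set has measure $O(\e^2)$. If we extend $\theta$ to that set with the same Lipschitz constant, the extension therefore has a gradient bounded in $L^2$.

\section{Reduction to convex potentials and smooth interfaces}\label{sec:reduction}

\begin{lemma}\label{lem:minorant}
Let $0<b'<b$. For small $\alpha>0$ the function
\[
\tilde c(r):=r+b'\alpha\Bigl(\sqrt{\alpha^2+(r-1)^2}-\alpha\Bigr)
\]
satisfies $r\le\tilde c\le c$, $\ \frac12\le\tilde c'\le\frac32$, $\ \tilde c''>0$, $\ \tilde c(1)=\tilde c'(1)=1$, and $\tilde c''(1)=b'$.
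\end{lemma}

\begin{proof}
We have $0\le\tilde c(r)-r\le b'\min\{\frac12(r-1)^2,\alpha|r-1|\}$. Choose $r_0\in(0,1)$ such that $c(r)-r\ge\frac{b'}2(r-1)^2$ for $|r-1|\le r_0$. For the other values of $r$, \eqref{eq:c2} gives $c(r)-r\ge c_0r_0|r-1|$. It suffices to take $b'\alpha\le\min\{c_0r_0,\frac12\}$.
\end{proof}

Replacing $c$ by $\tilde c$ decreases $\G_\e$, and $\W_{b'}\to\W_b$ as $b'\uparrow b$. It is therefore enough to prove Theorem~\ref{th:lower} for $\tilde c$. \emph{Until the end of Section~\ref{sec:lower} we assume that $c$ has this form.}

For $w\in\R^n$ we write $c(w):=c(|w|)$. This function is convex. On $\R^n\setminus\{0\}$ it is smooth, its gradient is injective, and its Hessian is
\begin{equation}\label{eq:hess}
D^2c(w)=\frac{c'(r)}{r}\,\Pi+c''(r)\,\theta\otimes\theta>0,\qquad r=|w|,\quad\theta=\frac wr,\quad\Pi=\Id-\theta\otimes\theta .
\end{equation}

A \emph{regular pair} $(E,f)$ consists of a bounded open set $E$ with smooth boundary $S$ and a function $f$ of bounded support, with $0\le f\le1-\chi_E$ and $\int f=|E|$. Its energies are
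\[
\F_\e(E,f):=\Ha^{n-1}(S)+\e^{-1}T_\e(\chi_E,f),\qquad
\G_\e(E,f):=\e^{-2}\bigl(\F_\e(E,f)-2\e^{-1}|E|\bigr).
\]

\begin{lemma}\label{lem:approx}
Let $(u,v)\in\K_\e$ have finite energy, and let $\beta>0$. There is a regular pair $(E,f)$ with $\|u-\e^{-1}\chi_E\|_{L^1}\le\beta$ and $\G_\e(E,f)\le\G_\e(u,v)+\beta$.
\end{lemma}

\begin{proof}
Write $\e u=\chi_{E_0}$ and $\e v=\chi_{F_0}$, and let $\delta>0$. Choose a plan $\gamma$ from $\chi_{E_0}$ to $\chi_{F_0}$ that is optimal up to $\delta$, and a ball $B$ with $|F_0\setminus B|\le\delta$. Choose a bounded smooth open set $E$ with $|E\triangle E_0|\le\delta$ whose perimeter exceeds that of $E_0$ by at most $\delta$, see~\cite[Chapter~13]{Mag}.

The restriction of $\gamma$ to $E\times(B\setminus E)$ has marginals $e_1\le\chi_E$ and $f_1\le1-\chi_E$, and $\int(\chi_E-e_1)\le3\delta$. Tile $\R^n$ by cubes of volume $2|E_0|+4\delta$. On each cube the integral of $1-\chi_E-f_1$ is at least $3\delta$. We can therefore send the remaining mass $\chi_E-e_1$ of each cube into the free capacity of the same cube. This defines $f$, and the additional cost is $O(\delta)$ for fixed $\e$. Now take $\delta$ small.
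\end{proof}

\section{Parametrising the bonds}\label{sec:param}

In this section $\e=1$ and $(E,f)$ is a regular pair. We write $\nu$ for the outer normal of $S$, and we consider the hypersurface $Y:=S\times(0,1)$ of $\R^{n+1}$.

Let $\gamma$ be an optimal plan from $\chi_E$ to $f$. By Kantorovich duality~\cite[Theorem~5.10]{Vil} there are continuous functions $\phi_0$ on $\overline E$ and $\phi_1$ on $\operatorname{supp}f$ such that
\begin{equation}\label{eq:dual}
\phi_1(y)-\phi_0(x)\le c(y-x),\qquad\text{with equality on }\operatorname{supp}\gamma .
\end{equation}
Let $Z$ be the set of points $\zeta=(x+sw,s)$ with $(x,y)\in\operatorname{supp}\gamma$, $w=y-x\ne0$ and $0<s<1$. For $0<\delta\le\frac14$, let $Z_\delta$ be the compact subset obtained by requiring $\delta\le s\le1-\delta$ and $\delta\le|w|\le1/\delta$.

\begin{lemma}\label{lem:lip}
Each $\zeta\in Z$ determines its vector $w=w(\zeta)$. The map $w$ is Lipschitz on $Z_\delta$, with a constant depending only on $n$, $c$ and $\delta$. Moreover, there is a $C^{1,1}$-function on $\R^{n+1}$ whose gradient on $Z_\delta$ is
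\[
\Psi(w):=\bigl(\nabla c(w),\ c(w)-w\cdot\nabla c(w)\bigr).
\]
\end{lemma}

\begin{proof}
Put $a(p,\tau):=\tau c(p/\tau)$ and $\Phi(z,s):=\min_{x\in\overline E}\,[\phi_0(x)+a(z-x,s)]$. By convexity, $c(y-x)\le a(z-x,s)+a(y-z,1-s)$. Together with~\eqref{eq:dual} this gives, for $(x,y)\in\operatorname{supp}\gamma$ and all $(z',s')\in\R^n\times(0,1)$,
\[
\phi_1(y)-a(y-z',1-s')\ \le\ \Phi(z',s')\ \le\ \phi_0(x)+a(z'-x,s').
\]
At $\zeta=(x+sw,s)$ the two bounds coincide. Both are smooth there, with gradient $\Psi(w)$. So $D\Phi(\zeta)=\Psi(w)$, and this determines $w$.

If $\zeta\in Z_\delta$, the second derivatives of both bounds are at most $C=C(n,c,\delta)$ on the ball of radius $\delta^2/2$ around $\zeta$. Hence
\begin{equation}\label{eq:taylor}
|\Phi(\zeta+k)-\Phi(\zeta)-D\Phi(\zeta)\cdot k|\le C|k|^2\qquad\text{for }|k|\le\delta^2/2 .
\end{equation}
Let $\zeta,\zeta'\in Z_\delta$ with $\ell:=|\zeta-\zeta'|\le\delta^2/4$, and let $|k|=\ell$. Apply~\eqref{eq:taylor} from $\zeta$ to $\zeta'$, from $\zeta'$ to $\zeta'+k$, and from $\zeta$ to $\zeta'+k$. The result is $|(D\Phi(\zeta)-D\Phi(\zeta'))\cdot k|\le6C\ell^2$. As $D\Phi$ is also bounded, it is Lipschitz on $Z_\delta$. The same follows for $w$, because $\nabla c$ is bi-Lipschitz on $\{\delta\le|w|\le1/\delta\}$.

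A function on a compact set that satisfies~\eqref{eq:taylor}, with a Lipschitz field in the role of the gradient, has a $C^{1,1}$ extension with that gradient. This is Whitney's theorem~\cite[Chapter~VI, Theorem~4]{Ste}, and it gives the last assertion.
\end{proof}

The tail and the head of the bond through $\zeta=(z,s)\in Z$ are
\[
x(\zeta):=z-sw(\zeta),\qquad y(\zeta):=z+(1-s)w(\zeta).
\]
We regard $w$, $x$ and $y$ as maps on $Y\cap Z$. They are Lipschitz on each $Y\cap Z_\delta$, so they have differentials along $Y$ almost everywhere. We denote the Jacobians by $Jx$ and $Jy$.

\begin{lemma}\label{lem:jac}
At $\Ha^n$-almost every $\zeta\in Y\cap Z$ the following holds. If $w\cdot\nu=0$, then $Jx=0$. If $w\cdot\nu\ne0$, there is a matrix $B$ such that $D^2c(w)B$ is symmetric and
\begin{equation}\label{eq:dw}
dw(p,\tau)=B(p-\tau w)\qquad\text{for }(p,\tau)\in T_zS\times\R .
\end{equation}
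Its eigenvalues $\lambda_i$ are real and lie in $[-\frac1{1-s},\frac1s]$, and
\[
Jx=|w\cdot\nu|\det(\Id-sB),\qquad Jy=|w\cdot\nu|\det(\Id+(1-s)B).
\]
\end{lemma}

\begin{proof}
Let $\tilde\Phi$ be the $C^{1,1}$-function of Lemma~\ref{lem:lip}. We may assume that $\zeta$ is a density point of $Y\cap Z_\delta$ in $Y$, that $D\tilde\Phi|_Y$ is differentiable at $\zeta$, and that $\tilde\Phi|_Y$ has symmetric second derivatives at $\zeta$ in a smooth chart. Let $X:T_\zeta Y\to\R^{n+1}$ be the differential of $D\tilde\Phi|_Y$. In a chart $\psi$,
\[
\partial_i\partial_k(\tilde\Phi\circ\psi)=X(\partial_i\psi)\cdot\partial_k\psi+D\tilde\Phi\cdot\partial_i\partial_k\psi .
\]
Hence the form $Xk\cdot k'$ is symmetric on $T_\zeta Y$. Put $V:=(w,1)$. Since $X=D\Psi(w)\,dw$ and $V\cdot D\Psi(w)=0$, we also have $Xk\cdot V=0$ for $k\in T_\zeta Y$.

Suppose that $w\cdot\nu=0$, so that $V\in T_\zeta Y$. There are points $\zeta+t_iV+o(t_i)$ in $Y\cap Z_\delta$ with $t_i\downarrow0$. Near $\zeta$ the line $\zeta+tV$ lies in $Z_{\delta/2}$, and $w$ is constant on it. Lipschitz continuity on $Z_{\delta/2}$ gives $dw(V)=0$. Therefore $dx(V)=0$ and $Jx=0$.

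Suppose that $w\cdot\nu\ne0$. Extend $X$ to $\R^{n+1}=T_\zeta Y\oplus\R V$ by $XV=0$. The extension is symmetric. Let $Q$ be its upper left $n\times n$ block. Since $X(p,\tau)=X(p-\tau w,0)$, we find $D^2c(w)\,dw(p,\tau)=Q(p-\tau w)$. This is~\eqref{eq:dw} with $B:=D^2c(w)^{-1}Q$, a matrix similar to a symmetric one.

The map $(p,\tau)\mapsto k:=p-\tau w$ from $T_\zeta Y$ to $\R^n$ has Jacobian $|w\cdot\nu|$, and
\[
dx=(\Id-sB)k,\qquad dy=(\Id+(1-s)B)k .
\]
By~\eqref{eq:dual}, any two pairs in $\operatorname{supp}\gamma$ satisfy $c(y-x)+c(y'-x')\le c(y'-x)+c(y-x')$. Let the second pair approach the first along $Y\cap Z_\delta$, in any tangent direction. Expansion to second order gives $D^2c(w)\,dx\cdot dy\ge0$. If $k$ is an eigenvector of $B$, this reads $(1-s\lambda)(1+(1-s)\lambda)\ge0$, which is the bound on the eigenvalues. The formulas for the Jacobians follow.
\end{proof}

We can now write the energy as an integral over $Y$. Set
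\begin{equation}\label{eq:h}
h(r):=r\bigl(2-c(r)\bigr)\le r(2-r)=1-(r-1)^2 .
\end{equation}

\begin{lemma}\label{lem:flux}
There are Borel functions $g,d:Y\to[0,\infty)$ such that
\begin{equation}\label{eq:identity}
\int_Yd=\G_1(E,f),\qquad
\Bigl|\int_E\xi-\int_Y\xi(z)\,g\Bigr|\le\Lip(\xi)\,\F_1(E,f)
\end{equation}
for all Lipschitz $\xi$. On $\{g=0\}$ we have $d=1$. Almost everywhere on $\{g>0\}$ we have $\zeta\in Z$, $\theta\cdot\nu>0$ and
\[
g=\rho\,r\,\theta\cdot\nu,\qquad d=1-\rho\,(\theta\cdot\nu)\,h(r),
\]
where $r=|w|$, $\theta=w/r$, and $\rho\in(0,1]$ satisfies
\begin{gather}
\rho\le\min\bigl\{\det(\Id-sB),\ \det(\Id+(1-s)B)\bigr\},\label{eq:rho1}\\
-\log\rho\ge\frac{s(1-s)}2\sum_i\frac{\lambda_i^2}{(1+|\lambda_i|)^2}.\label{eq:rho2}
\end{gather}
Finally, $|g-1|\le C(\sqrt d+d)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $\gamma$-almost every $(x,y)$ we have $x\in E$ and $y\notin\overline E$. Let $s\in(0,1)$ be the first time at which $x+s(y-x)$ leaves $E$, and let $z$ be the exit point. Then $(z,s)\in Y\cap Z$ and $w\cdot\nu\ge0$. Let $\mathfrak m$ be the image of $\gamma$ under the Borel map $(x,y)\mapsto(z,s)$.

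Both marginals of $\gamma$ have density at most one. For Borel sets $U\subset Y\cap Z_\delta$ the area formula therefore gives
\[
\mathfrak m(U)\le|x(U)|\le\int_UJx,\qquad \mathfrak m(U)\le|y(U)|\le\int_UJy .
\]
So $\mathfrak m=g\,\Ha^n\res Y$, with $g=0$ outside $Z$ and $g\le\min\{Jx,Jy\}$ on $Z$. By Lemma~\ref{lem:jac}, $w\cdot\nu>0$ almost everywhere on $\{g>0\}$, and $\rho:=g/(w\cdot\nu)$ satisfies~\eqref{eq:rho1}.

The minimum in~\eqref{eq:rho1} is at most the geometric mean with weights $1-s$ and $s$. Hence $-\log\rho\ge\sum_iq(\lambda_i)$, where
\[
q(\lambda):=-(1-s)\log(1-s\lambda)-s\log(1+(1-s)\lambda).
\]
We have $q(0)=q'(0)=0$ and $q''(\lambda)\ge s(1-s)(1+|\lambda|)^{-2}$. This proves~\eqref{eq:rho2}, and in particular $\rho\le1$.

Define $d:=1-g(2-c(r))$ on $\{g>0\}$ and $d:=1$ elsewhere. By~\eqref{eq:h}, $d\ge0$ almost everywhere. The first statement in~\eqref{eq:identity} follows from
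\[
\Ha^{n-1}(S)=\int_Y1,\qquad T_1(\chi_E,f)=\int_Yc(r)\,g,\qquad |E|=\int_Yg .
\]
The second follows from $|x-z|\le|w|\le c(w)$.

If $d\le\frac14$, then each of $\rho$, $\theta\cdot\nu$ and $h(r)$ lies in $[1-d,1]$. So $|r-1|\le\sqrt d$ and $|g-1|\le C\sqrt d$. If $d>\frac14$, we distinguish two cases. For $r\le3$ we have $g\le3$, and for $r>3$ we have $d\ge1+g(r-2)\ge g$. In both cases $|g-1|\le Cd$.
\end{proof}

\section{Proof of compactness and the lower bound}\label{sec:lower}

Fix $\eta\in(0,\frac14]$ and put $I:=[\eta,1-\eta]$. We write $\nabla$ for the tangential gradient on $S$ and $P:=\Id-\nu\otimes\nu$.

\subsection{The regularised curvature}

\begin{proposition}\label{prop:reg}
There is $C=C(n,c,\eta)$ with the following property. For every $\e>0$ and every regular pair $(E,f)$ there are a Borel function $d\ge0$ on $Y$ and Lipschitz maps $\theta:S\times I\to\R^n$ and $N:S\times I\to\R$, with $|\theta|\le1$, such that
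\begin{gather}
\int_Yd=\e^2\G_\e(E,f),\label{eq:P0}\\
\Bigl|\frac1\e\int_E\xi-\int_S\xi\Bigr|\le\e\Lip(\xi)\,\F_\e(E,f)+C\|\xi\|_\infty\int_Y(\sqrt d+d)\label{eq:P1}
\end{gather}
for bounded Lipschitz $\xi$. Almost everywhere on $S\times I$, the matrix $L_{ik}:=\nabla_k\theta_i$ satisfies
\begin{gather}
|\theta-\nu|^2+\e^2|L|^2+\e^2N^2\le Cd,\label{eq:P2}\\
\e|\nu^TL|+\e|\partial_sN-\tr L|\le Cd,\label{eq:P3}\\
\e^2\Bigl[\frac{s(1-s)}2\bigl(|L|^2+(\tr L)^2\bigr)+\Bigl(1+\frac b2\Bigr)N^2\Bigr]\le d+Cd^{3/2}.\label{eq:P4}
\end{gather}
\end{proposition}

\begin{proof}
The statement is invariant under dilation, with $\e L$ and $\e N$ dimensionless, so we take $\e=1$. Let $d$ be as in Lemma~\ref{lem:flux}. That lemma gives~\eqref{eq:P0} and~\eqref{eq:P1}.

By Lemma~\ref{lem:lip}, the functions $\theta=w/|w|$ and $r=|w|$ are Lipschitz on $Z_*:=Z_\eta\cap\{\frac12\le|w|\le\frac32\}$, with a constant depending only on $n$, $c$ and $\eta$. Extend them from $Z_*$ to $\R^{n+1}$, with comparable Lipschitz constants, so that $|\theta|\le1$ and $\frac12\le r\le\frac32$. Put $N:=r-1$.

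The left-hand sides of \eqref{eq:P2}--\eqref{eq:P4} are then bounded by a constant $C(n,c,\eta)$. All three inequalities therefore hold where $d>\frac14$.

Consider the set where $s\in I$ and $d\le\frac14$. Up to a null set it lies in $Z_*$, because $(r-1)^2\le d$ there. At almost all of its points the extended fields and their differentials along $Y$ agree with the original ones. We work at such a point.

We have $-\log\rho-\log(\theta\cdot\nu)-\log h(r)=-\log(1-d)\le d+d^2$. With~\eqref{eq:rho2} this gives
\[
\frac{s(1-s)}2\sum_i\frac{\lambda_i^2}{(1+|\lambda_i|)^2}+\frac12|\theta-\nu|^2+1-h(r)\le d+d^2 .
\]
Since $|\lambda_i|\le1/\eta$, it follows that $\sum_i\lambda_i^2+|\theta-\nu|^2+N^2\le Cd$. Inserting this bound, and using $1-h(r)=(1+\frac b2)N^2+O(|N|^3)$, we obtain
\begin{equation}\label{eq:sharp}
\frac{s(1-s)}2\sum_i\lambda_i^2+\Bigl(1+\frac b2\Bigr)N^2\le d+Cd^{3/2}.
\end{equation}

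It remains to relate the $\lambda_i$ to $L$. Let $\Lambda:=D^2c(w)^{1/2}$. The matrix $\tilde B:=\Lambda B\Lambda^{-1}$ is symmetric, so $|\tilde B|^2=\sum_i\lambda_i^2$ and $|B|\le C\sqrt d$. By~\eqref{eq:hess}, $\Lambda$ acts as a scalar on $\theta^\perp$ and on $\R\theta$. The diagonal blocks of $B$ and $\tilde B$ are thus equal, and
\begin{equation}\label{eq:blocks}
\sum_i\lambda_i^2\ge|\Pi B\Pi|^2+\beta^2,\qquad\text{where }\beta:=\theta\cdot B\theta .
\end{equation}
By~\eqref{eq:dw}, and since $|P-\Pi|+|r-1|\le C\sqrt d$,
\[
L=r^{-1}\Pi BP=\Pi B\Pi+O(d),\qquad \partial_sN=-r\beta=-\beta+O(d).
\]
Next, $\rho\ge1-d$ and~\eqref{eq:rho1} give
\[
1-d\le1-s\tr B+Cd,\qquad 1-d\le1+(1-s)\tr B+Cd .
\]
Hence $\tr B=O(d)$, and therefore $\beta=-\tr L+O(d)$.

These relations give~\eqref{eq:P2} and the second part of~\eqref{eq:P3}. Its first part follows from $\theta^TL=0$, which yields $|\nu^TL|\le|\theta-\nu||L|$. Finally, \eqref{eq:blocks} becomes $\sum_i\lambda_i^2\ge|L|^2+(\tr L)^2-Cd^{3/2}$, and~\eqref{eq:sharp} turns into~\eqref{eq:P4}.
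\end{proof}

\subsection{Step 1: the limit measure}

Let $(u_j,v_j)$ be as in Theorem~\ref{th:lower}. The masses are fixed, so a subsequence of $u_j$ converges. Suppose that $u_j\rightharpoonup\mu$. Since $c(r)\ge r$, we have $|\int\xi(u_j-v_j)|\le\e_j\Lip(\xi)\F_{\e_j}(u_j,v_j)$, so that $v_j\rightharpoonup\mu$.

Pass to a subsequence along which $\G_{\e_j}(u_j,v_j)$ converges to its lower limit $G$. By Lemma~\ref{lem:approx} there are regular pairs $(E_j,f_j)$ with
\[
\e_j^{-1}\chi_{E_j}\rightharpoonup\mu,\qquad \e_j^{-1}|E_j|\to M,\qquad\limsup_j\G_{\e_j}(E_j,f_j)\le G .
\]
The areas of $S_j:=\partial E_j$ are bounded, since they do not exceed $\F_{\e_j}(E_j,f_j)$. Let $d_j,\theta_j,L_j,N_j$ be given by Proposition~\ref{prop:reg}. Then
\begin{equation}\label{eq:dsmall}
\int_{S_j}\int_0^1d_j\le C\e_j^2,\qquad\int_{S_j}\int_0^1\sqrt{d_j}\le C\e_j .
\end{equation}
By~\eqref{eq:P1}, $\Ha^{n-1}\res S_j\rightharpoonup\mu$.

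Along a further subsequence, the images of $\Ha^{n-1}\res S_j$ under $z\mapsto(z,\nu_j(z))$ converge to a measure $V$ on $\R^n\times\mathbb S^{n-1}$. Its first marginal is $\mu$. We disintegrate it as $dV=d\pi_x(y)\,d\mu(x)$, with probability measures $\pi_x$. For $\xi\in C^1_c(\R^n)$ we have $\int_{S_j}\xi\nu_j=\int_{E_j}D\xi\to0$. Therefore
\begin{equation}\label{eq:bary}
\int y\,d\pi_x(y)=0\qquad\text{for $\mu$-almost every }x .
\end{equation}

\subsection{Step 2: even multiplicity}

\begin{lemma}\label{lem:integral}
We have $\mu=\Theta\,\Ha^{n-1}\res\Sigma$, with $\Sigma$ countably rectifiable and $\Theta$ even. For $\mu$-almost every $x$, $\pi_x=\frac12(\delta_{\mathbf n(x)}+\delta_{-\mathbf n(x)})$, where $\mathbf n(x)$ is a unit normal of $T_x\Sigma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:P2} and~\eqref{eq:dsmall} we can choose $s_j\in I$ such that $\vartheta_j:=\theta_j(\cdot,s_j)$ satisfies
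\[
\int_{S_j}|\vartheta_j-\nu_j|^2\le C\e_j^2,\qquad\int_{S_j}|\nabla\vartheta_j|\le C .
\]
Fix $e\in\mathbb S^{n-1}$. For $0<t<\frac12$, let $R_j^t$ be the current of integration over $S_j\cap\{|\vartheta_j-e|<t\}$. We identify it with the restriction of the vector measure $\nu_j\Ha^{n-1}\res S_j$ to this set.

Since $S_j$ has no boundary, slicing~\cite[\S28]{Sim} gives $\int_0^{1/2}\mathbf M(\partial R_j^t)\,dt\le\int_{S_j}|\nabla\vartheta_j|\le C$, where $\mathbf M$ denotes mass. By Fatou's lemma, for almost every $t$ the boundary masses are bounded along a subsequence.

Let $U:=\{y\in\mathbb S^{n-1}:|y-e|<t\}$. For all but countably many $t$, the set $\R^n\times\partial U$ is $V$-null. As $\vartheta_j-\nu_j\to0$ in $L^2$, the whole sequence $R_j^t$ then converges to
\[
R_U:=\Bigl(\int_Uy\,d\pi_x(y)\Bigr)\mu .
\]
By the Federer--Fleming theorem~\cite[\S27]{Sim}, a limit of integer rectifiable currents with bounded masses and boundary masses is integer rectifiable. So $R_U$ is integer rectifiable for almost every $t$.

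Choose a countable family of caps $U$ with this property that forms a basis of the topology of $\mathbb S^{n-1}$. On $U$ we have $y\cdot e\ge\frac78$, so $\pi_x(U)\,\mu\le\frac87|R_U|$. Finitely many caps cover the sphere. Hence $\mu=\Theta\,\Ha^{n-1}\res\Sigma$ for a countably rectifiable set $\Sigma$ and a positive function $\Theta$.

The tangent planes of two rectifiable sets agree almost everywhere on their intersection. Consequently, for $\mu$-almost every $x$ and every cap of the family,
\begin{equation}\label{eq:integer}
\Theta(x)\int_Uy\,d\pi_x(y)\in\mathbb Z\,\mathbf n(x).
\end{equation}
If $y_0\in\operatorname{supp}\pi_x$ and $U\ni y_0$ is small, this integral is non-zero and its direction is close to $y_0$. So $y_0=\pm\mathbf n(x)$. Now~\eqref{eq:integer} shows that both numbers $\Theta(x)\pi_x(\{\pm\mathbf n(x)\})$ are integers, and by~\eqref{eq:bary} they are equal.
\end{proof}

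\subsection{Step 3: averaging along the bonds}

We drop the index $j$ from the fields. Put
\[
\omega(s):=\tfrac12(s-\eta)(1-\eta-s)\le\tfrac12s(1-s),\qquad
\omega_0:=\int_I\omega=\int_I\bigl(s-\tfrac12\bigr)^2\,ds=\frac{(1-2\eta)^3}{12}.
\]
Let $\chi$ be the indicator function of $\{d\le\e_j\}$. On $S_j$ define
\[
\bar L:=\frac1{\omega_0}\,P\int_I\omega\,\chi L\,ds,\qquad
\bar N:=\frac1{\omega_0}\int_I\bigl(s-\tfrac12\bigr)\,\chi N\,ds .
\]
Since $L=LP$, we have $\tr(PL)=\tr L$ and $\bar L=P\bar LP$. The Cauchy--Schwarz inequality in $s$, followed by~\eqref{eq:P4} and~\eqref{eq:P0}, gives
\begin{equation}\label{eq:averaged}
\omega_0\int_{S_j}\Bigl(|\bar L|^2+(\tr\bar L)^2+\Bigl(1+\frac b2\Bigr)\bar N^2\Bigr)\le\bigl(1+C\sqrt{\e_j}\bigr)\,\G_{\e_j}(E_j,f_j).
\end{equation}

By~\eqref{eq:dsmall} the set $\{d>\e_j\}$ has measure $O(\e_j)$, and by~\eqref{eq:P2} $L$ and $N$ are bounded in $L^2(S_j\times I)$. Removing the factor $\chi$ thus changes $\bar L$ and $\bar N$ by $O(\sqrt{\e_j})$ in $L^1(S_j)$. By~\eqref{eq:P3}, $L-PL$ and $\partial_sN-\tr L$ are $O(\e_j)$ in $L^1$. Since $\omega'=\frac12-s$ and $\omega$ vanishes at the ends of $I$, we also have $\int_I(s-\frac12)N\,ds=\int_I\omega\,\partial_sN\,ds$. We conclude that
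\begin{equation}\label{eq:L1}
\int_{S_j}\Bigl|\bar L-\frac1{\omega_0}\int_I\omega L\,ds\Bigr|\to0,\qquad
\int_{S_j}|\bar N-\tr\bar L|\to0 .
\end{equation}

\subsection{Step 4: the curvature of the limit}

For every Lipschitz function $F$ on $S_j$ and all $i,k$,
\begin{equation}\label{eq:stokes}
\int_{S_j}\bigl(\nu_i\nabla_kF-\nu_k\nabla_iF\bigr)=0 .
\end{equation}
For $F$ smooth on $\R^n$ the integrand equals $\nu_i\partial_kF-\nu_k\partial_iF$, and the divergence theorem in $E_j$ applies. The general case follows by approximation. The point of~\eqref{eq:stokes} is that it does not involve the curvature of $S_j$.

Let $\varphi\in C^2_c(\R^n\times\R^{n\times n})$, fix $s\in I$, and put $\psi(z):=\varphi(z,\Id-\theta\otimes\theta)$. Apply~\eqref{eq:stokes} to $F=\theta_i\psi$ and sum over $i$:
\[
\int_{S_j}\Bigl[(\nu\cdot\theta)\nabla_k\psi+\psi\,(\nu^TL)_k-\nu_k\psi\tr L-\nu_k\,(\theta-\nu)\cdot\nabla\psi\Bigr]=0 .
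\]
Here
\[
\nabla_k\psi=P_{kl}\,\partial_l\varphi-(L_{lk}\theta_m+\theta_lL_{mk})\,\partial^*_{lm}\varphi .
\]
Drop the second and fourth terms of the integrand, and replace $\theta$ by $\nu$ wherever it is not differentiated. By~\eqref{eq:P2} and~\eqref{eq:P3} the error is at most
\[
C\bigl(|\theta-\nu|(1+|L|)+|\nu^TL|\bigr)\le C\bigl(\sqrt d+d/\e_j\bigr).
\]
Its integral over $S_j\times I$ is $O(\e_j)$. Average in $s$ with the weight $\omega/\omega_0$ and use~\eqref{eq:L1}. With
\[
A^j_{klm}:=-\bigl(\bar L_{lk}\nu_m+\nu_l\bar L_{mk}\bigr),\qquad\text{for which}\qquad
A^j_{lkl}=-\nu_k\tr\bar L,\quad|A^j|^2=2|\bar L|^2,
\]
we obtain
\begin{equation}\label{eq:almost}
\int_{S_j}\bigl(P_{kl}\,\partial_l\varphi+A^j_{klm}\,\partial^*_{lm}\varphi+A^j_{lkl}\,\varphi\bigr)(z,P)\to0 .
\end{equation}

By Lemma~\ref{lem:integral}, the images of $\Ha^{n-1}\res S_j$ under $z\mapsto(z,P(z))$ converge to the image of $\mu$ under $x\mapsto(x,P(x))$. We use the following compactness property~\cite[Theorem~4.4.2]{Hut}. If vector-valued functions $F_j$ are bounded in $L^2(S_j)$, then along a subsequence there is $F\in L^2(\mu)$ such that
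\[
\int_{S_j}F_j\,\phi(z,P)\to\int F\,\phi(x,P)\,d\mu\quad\text{for all }\phi\in C_c,\qquad
\int|F|^2\,d\mu\le\liminf_j\int_{S_j}|F_j|^2 .
\]

By~\eqref{eq:averaged} this applies to $A^j$; call the limit $A$. Then~\eqref{eq:almost} gives~\eqref{eq:hut} for $\varphi\in C_c^2$, and by density for $\varphi\in C_c^1$. So $\mu$ is a curvature varifold.

In the same sense $-\nu\tr\bar L$ converges to $H$. By~\eqref{eq:L1}, so does $-\nu\bar N$. Lower semicontinuity of the three terms in~\eqref{eq:averaged} yields
\[
\frac{(1-2\eta)^3}{12}\int\Bigl(|\II|^2+|H|^2+\Bigl(1+\frac b2\Bigr)|H|^2\Bigr)\,d\mu\le G .
\]
The curvature $A$ is determined by $\mu$, so it does not depend on $\eta$. Letting $\eta\to0$ gives $\W_b(\mu)\le G$. In view of Lemma~\ref{lem:minorant}, this proves Theorem~\ref{th:lower}.\qed

\section{Proof of the upper bound}\label{sec:upper}

We return to a general potential $c$. Let $\hat\Sigma$ be the set of pairs $(x,\mathbf n)$ with $x\in\Sigma$ and $\mathbf n$ either unit normal at $x$. On $\hat\Sigma$ let $\kappa:=\nabla\mathbf n$ be the shape operator and $H:=\tr\kappa$. Both change sign with $\mathbf n$. We place the tails in
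\[
E_\e:=\{x+t\mathbf n:\ (x,\mathbf n)\in\hat\Sigma,\ 0\le t<t_\e\},\qquad t_\e:=\e+\tfrac12\e^2H ,
\]
and we write $J:=\det(\Id+t_\e\kappa)=1+O(\e)$. Since $\nabla t_\e=O(\e^2)$, the area element of $\partial E_\e$ over $\hat\Sigma$ is $J(1+O(\e^4))$.

On each normal write $t=t_\e+\e a$, and introduce the mass coordinate
\[
\sigma(a):=\int_0^a\det(\Id+a'B)\,da',\qquad B:=\e\kappa(\Id+t_\e\kappa)^{-1}=\e\kappa+O(\e^2).
\]
Then $\e^{-1}$ times Lebesgue measure equals $J\,d\sigma\,d\Ha^{n-1}$. The tails occupy $-m\le\sigma<0$, where the choice of $t_\e$ gives
\[
m:=-\sigma(-t_\e/\e)=\bigl(1+\tfrac12\e H\bigr)-\tfrac12\e H+O(\e^2)=1+O(\e^2).
\]
We place the heads in $0<\sigma<m$, and join the tail at $\sigma$ to the head at $\sigma+m$ on the same normal. For small $\e$ this defines disjointly supported densities $u_\e,v_\e$ with values in $\{0,\e^{-1}\}$, and a plan between them. Their common mass is $M_\e=\int_{\hat\Sigma}Jm=M+o(1)$, and $u_\e\rightharpoonup\mu$.

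Uniformly for $|\sigma|\le2$, the inverse of $\sigma(\cdot)$ is
\[
a(\sigma)=\sigma-\tfrac12(\tr B)\,\sigma^2+\tfrac16\bigl(2(\tr B)^2+|B|^2\bigr)\sigma^3+O(\e^3).
\]
For $|\sigma|<m/2$, the bond from $\sigma-m/2$ to $\sigma+m/2$ therefore has length $\e r(\sigma)$, with
\[
r(\sigma)=m-m\sigma\tr B+\bigl(2(\tr B)^2+|B|^2\bigr)\Bigl(\frac{m\sigma^2}2+\frac{m^3}{24}\Bigr)+O(\e^3).
\]
Using $c(r)=r+\frac b2(r-1)^2+o((r-1)^2)$ we find
\[
\int_{-m/2}^{m/2}c(r(\sigma))\,d\sigma=m^2+\frac{\e^2}{12}\bigl(2H^2+|\kappa|^2\bigr)+\frac{\e^2b}{24}H^2+o(\e^2).
\]
Adding the perimeter and subtracting $2M_\e$ gives
\[
\F_\e(u_\e,v_\e)-2M_\e\le\int_{\hat\Sigma}J\Bigl[(1-m)^2+\e^2\Bigl(\frac{|\kappa|^2}{12}+\frac{4+b}{24}H^2\Bigr)\Bigr]+o(\e^2)
=\e^2\W_b(\mu)+o(\e^2).
\]

All these estimates are uniform for the dilated hypersurfaces $\lambda\Sigma$ with $\frac12\le\lambda\le2$. The corresponding mass is continuous in $\lambda$ and equals $\lambda^{n-1}M+o(1)$. We can thus choose $\lambda_\e\to1$ so that it is exactly $M$. The resulting pairs belong to $\K_\e$, converge to $\mu$, and satisfy $\limsup\G_\e\le\W_b(\mu)$. Theorem~\ref{th:lower} gives the opposite inequality for the lower limit. This proves Theorem~\ref{th:upper}.\qed

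\section{Curves in the plane}\label{sec:plane}

We use two results of Peletier and R\"oger.

\begin{enumerate}
\item[(a)] \cite[Theorem~4.1]{PR} Let $(u_j,v_j)\in\K_{\e_j}$ be supported in a common ball of $\R^2$, with $u_j\rightharpoonup\mu$. If the energies $\G_{\e_j}$ formed with the linear potential are bounded, then $\mu=2\mu_\Gamma$ for a system $\Gamma$ without transverse crossings of total length $M/2$.
\item[(b)] \cite[Lemma~8.2]{PR} Every system without transverse crossings has the same length measure as a system which is a strong $W^{2,2}$-limit of families of pairwise disjoint, smooth, simple closed curves.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Let $\Gamma$ be a system without transverse crossings. Integration by parts along each curve shows that $2\mu_\Gamma$ satisfies~\eqref{eq:hut}. Where two arcs meet they are locally $W^{2,2}$-graphs over a common line, so their curvature vectors agree almost everywhere on the intersection. Hence $|\II|^2=|H|^2=\kappa_i^2$ almost everywhere on $\gamma_i$. For a system of length $M/2$ this means that $\W_b(2\mu_\Gamma)=\G_0(2\mu_\Gamma)$. In particular $\G_0$ does not depend on the choice of $\Gamma$.

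For part~(1) we may pass to a subsequence along which the energies converge to a finite lower limit. Since $c(r)\ge r$, the energies formed with the linear potential are bounded as well. By~(a), $\mu=2\mu_\Gamma$, and Theorem~\ref{th:lower} gives the inequality.

For part~(2), take the approximating families from~(b) and dilate them, by factors tending to one, so that their total length is $M/2$. They lie in a common ball. Their doubled length measures converge to $\mu$, and the corresponding values of $\G_0$ converge to $\G_0(\mu)$. Apply Theorem~\ref{th:upper} to each family and take a diagonal sequence.
\end{proof}

\end{document}
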